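\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\grad}{\overline{\nabla}}
\newcommand{\lap}{\overline{\Delta}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{The Quasi-Geostrophic Limit on Bounded Domains}
\author{Claude}
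\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the inviscid rotating Boussinesq equations in a bounded cylinder converge, as the Rossby number tends to zero, to the 3D quasi-geostrophic system with the lateral boundary conditions which Novack and Vasseur derived formally. The cross-section is an arbitrary smooth domain, and the data may be ill-prepared, with Kelvin and Poincar\'e waves of order one. For constant stratification the limit holds in every cylinder for a positive time, and for all time unless the height lies in a countable set. For generic variable stratification it holds as long as the quasi-geostrophic solution is regular. The proof rests on a coercive $H^1$ invariant of the linear waves and on a bound for resonant triads which is insensitive to the arithmetic of the spectrum.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the validity of the quasi-geostrophic approximation in a closed basin. Let $\Omega\subset\mathbb{R}^2$ be a smooth, bounded, connected domain with boundary components $\partial_i\Omega$, and let $D=\Omega\times(0,h)$. We call $\partial\Omega\times(0,h)$ the wall and $\Omega\times\{0,h\}$ the lids. The outward normal is $\nu$, and $\tau=e_3\times\nu$ on the wall. At Rossby number $\ep$, the velocity $u=(u_1,u_2,w)$ and the buoyancy fluctuation $b$ of a rotating, stratified fluid satisfy
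\[
\begin{dcases}
\partial_t u+u\cdot\nabla u+(\ep^{-1}+\beta_0y)\,e_3\times u+\ep^{-1}\nabla p=\ep^{-1}b\,e_3\\
\partial_t b+u\cdot\nabla b+\ep^{-1}S(z)\,w=0\\
\dv u=0,\qquad u\cdot\nu|_{\partial D}=0.
\end{dcases}\qquad (B_\ep)
\]
The smooth function $S=N^2>0$ is the square of the buoyancy frequency, measured in units of the Coriolis parameter. Set $\lambda=1/S$ and
$$\grad=(\partial_x,\partial_y,0),\quad \grad^\perp=(-\partial_y,\partial_x,0),\quad \tilde\nabla=(\partial_x,\partial_y,\lambda\partial_z),\quad \mathcal{L}=\dv\tilde\nabla .$$
By a formal expansion of $(B_\ep)$, Novack and Vasseur \cite{NV1} found that $(u,b)$ should approach $\cG\Psi:=(\grad^\perp\Psi,\partial_z\Psi)$, where
\[
\begin{dcases}
(\partial_t+\grad^\perp\Psi\cdot\grad)(\mathcal{L}\Psi+\beta_0y)=0 & \text{in } D\\
(\partial_t+\grad^\perp\Psi\cdot\grad)\,\partial_z\Psi=0 & \text{on the lids}\\
\Psi=c_i(t,z),\qquad \partial_t\oint_{\partial_i\Omega\times\{z\}}\partial_\nu\Psi=0 & \text{on } \partial_i\Omega\times(0,h).
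\end{dcases}\qquad (QG)
\]
The functions $c_i$ are unknown. (When $\Omega$ has holes, we impose their conditions on each component.) Our aim is to prove this limit, without assuming that the initial state is close to geostrophic balance.

\subsection{Waves and the Lateral Boundary}
A wall obstructs the usual proofs in three ways. First, it carries Kelvin waves. Along a flat wall with constant $N$, the wave with horizontal and vertical wavenumbers $\xi,k$ has frequency $\ep^{-1}N\xi/\sqrt{\xi^2+k^2}$, so no spectral gap separates the waves from the balanced flow. Second, the linear propagator does not commute with horizontal derivatives, so the energy method gives no Sobolev bounds uniform in $\ep$. Third, the frequencies are not explicit, and one cannot list the resonances.

Our starting point is that when $S>1$, the quantity
\begin{equation}\label{Q}
Q(U,U)=\int_D\frac{|\curl u+\nabla(\lambda b)|^2}{S-1}+|\nabla(\lambda b)|^2,\qquad U=(u,b),
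\end{equation}
is conserved by the linear waves, whatever the cross-section and the profile. The condition $S>1$ says that the buoyancy frequency exceeds the Coriolis parameter, which is the usual regime in the ocean and atmosphere. The form $Q$ defines an elliptic operator which commutes with the propagator. It gives a complete set of normal modes and controls their regularity.

We then show that the resonant interactions of these modes exert no force on the balanced flow, and in particular do not alter the circulations on the wall. For constant $S$ we show that the resonant interactions among the waves define a bounded quadratic map on a space of Wiener type, no matter which resonances occur. A relative energy argument, which needs no control of small divisors, concludes the proof.

\subsection{Main Results}
Let $\mathbb{P}$ be the Leray projector of $D$, and let $\cH$ be the space of $U=(u,b)\in L^2(D)^4$ with $\mathbb{P}u=u$. We use the scalar product
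$$(U,U')=\int_D u\cdot u'+\lambda bb'$$
and its norm $\|\cdot\|$. On complex fields $(\cdot,\cdot)$ is bilinear and $\langle U,U'\rangle=(U,\overline{U'})$. The singular part of $(B_\ep)$ is $\ep^{-1}L$, where
$$LU=\big(\mathbb{P}(e_3\times u-be_3),\,Sw\big)$$
is bounded and skew-adjoint on $\cH$. Let $P$ be the orthogonal projection onto $\ker L$. We shall see that $\ker L=\cG\mathbb{H}$, where $\mathbb{H}$ consists of the mean-zero functions in $H^1(D)$ whose trace on each $\partial_i\Omega\times(0,h)$ depends only on $z$. Thus $PU$ is the balanced part of $U$, and $U-PU$ is its wave part.

\begin{definition}\label{regular}
A function $\Psi:[0,T]\to\mathbb{H}$ is a \emph{regular solution} of (QG) if $\nabla\Psi\in C([0,T];C^1(\overline D))\cap C^1([0,T];L^2)$ and, with $v=\grad^\perp\Psi$,
\begin{equation}\label{qgweak}
\int_D\big[(\partial_t+v\cdot\nabla)\tilde\nabla\Psi+\beta_0yv\big]\cdot\nabla\psi=0\qquad\text{for all }\psi\in\mathbb{H}.
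\end{equation}
\end{definition}
This is the gradient formulation of \cite{PV,NV1}. For smooth $\Psi$ it is equivalent to (QG), as we check in Section \ref{balanced}.

\begin{definition}\label{compatible}
A field $U\in\cH\cap C^1(\overline D)$ with vorticity $\omega=\curl u$ is \emph{compatible} if
$$(\omega+\nabla b)\cdot\nu=(\omega+\lambda\nabla b)\cdot\tau=0\ \text{ on the wall},\qquad (\omega+\nabla b)\times e_3=0\ \text{ on the lids}.$$
It is \emph{reflection-smooth} if extending $u_1,u_2$ evenly and $w,b$ oddly across the lids gives a field which is $C^\infty$ up to the boundary of $\tD=\Omega\times(\mathbb{R}/2h\mathbb{Z})$.
\end{definition}
Every balanced $C^1$ field is compatible, because its horizontal vorticity is $-\grad b$ and $\partial_\tau b=0$ on the wall. Compatibility puts no restriction on $U$ in the interior. In particular, all fields in $\cH\cap C_c^\infty(D)$ are compatible and reflection-smooth.

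We work with the dissipative solutions of $(B_\ep)$ defined in Section \ref{dissipative}. They exist globally for all data in $\cH$, and they include classical solutions for as long as those exist.

\begin{definition}\label{limit}
The \emph{quasi-geostrophic limit holds for $U_0$ on $[0,T]$} if there are a regular solution $\Psi$ with $\cG\Psi(0)=PU_0$ and a profile $W\in C([0,T];(\ker L)^\perp)$ with $\|W(t)\|=\|U_0-PU_0\|$ such that
$$\lim_{\ep\to0}\ \sup_{0\le t\le T}\big\|U^\ep(t)-\cG\Psi(t)-e^{-tL/\ep}W(t)\big\|=0$$
for every family of dissipative solutions $U^\ep$ with $U^\ep(0)\to U_0$ in $\cH$.
\end{definition}
In that case $PU^\ep\to\cG\Psi$ in $L^\infty(0,T;L^2)$, and $U^\ep\rightharpoonup\cG\Psi$ in $L^2((0,T)\times D)$ by the mean ergodic theorem.

\begin{theorem}[Constant stratification]\label{main1}
Let $S>1$ be constant, and let $U_0$ be compatible and reflection-smooth. Then (QG) has a global smooth solution with $\cG\Psi(0)=PU_0$, and the following hold.
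\begin{enumerate}
\item For every $\Omega$ and $h$, the quasi-geostrophic limit holds for $U_0$ on $[0,T]$ for some $T>0$. It holds on any prescribed interval $[0,T]$ if $\|U_0-PU_0\|_{H^7}$ is less than a positive constant depending on $T$, $PU_0$, and the fixed parameters.
\item If $h$ lies outside a countable set determined by $\Omega$ and $S$, then the limit holds for $U_0$ on every interval $[0,T]$, with no restriction on the size of $U_0$.
\end{enumerate}
\end{theorem}

Reflection-smooth data have $b=0$ on the lids. The next two theorems allow active buoyancy on the lids as well as variable stratification.

\begin{theorem}[Variable stratification]\label{main2}
Fix $\Omega$ and $h$. For $S$ in a residual subset of $\{S\in C^\infty([0,h]):\min S>1\}$ the following holds. Let $\Psi$ be a regular solution of (QG) on $[0,T]$, and let $U_0$ be compatible, with $PU_0=\cG\Psi(0)$ and $U_0-PU_0\in H^3(D)$. Then the quasi-geostrophic limit holds for $U_0$ on $[0,T]$.
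\end{theorem}
The exceptional profiles also have probability zero, in the sense of Proposition \ref{generic}.

\begin{theorem}[Well-prepared data]\label{main3}
Let $\Omega$, $h$, and the smooth profile $S>0$ be arbitrary. If $\Psi$ is a regular solution of (QG) on $[0,T]$, then the quasi-geostrophic limit holds for $U_0=\cG\Psi(0)$ on $[0,T]$.
\end{theorem}

Classical solutions of (QG) with nonconstant buoyancy on the lids are constructed locally in time in \cite[Theorem 1.1]{NV2}, under vanishing conditions at the lids and edges. Our proofs do not use that result. The convergence above is in the energy norm and comes without a rate. We do not claim that classical solutions of $(B_\ep)$ have a lifespan uniform in $\ep$.

\subsection{Geostrophic Limits}
Between two horizontal plates, the quasi-geostrophic limit was justified for well-prepared data by Bourgeois and Beale \cite{BB}, and with viscosity by Desjardins and Grenier \cite{DG}. Ill-prepared data were treated on the torus by Embid and Majda \cite{EM} and by Babin, Mahalov, and Nicolaenko \cite{BMN}, in the whole space by Charve \cite{Ch}, and in a horizontally periodic channel by Bardos, Liu, and Titi \cite{BLT}. The closest work with a wall is that of Bresch, Desjardins, and G\'erard-Varet \cite{BDG}. They treat a viscous, unstratified fluid in a cylinder under a geometric hypothesis and a generic non-resonance condition, and their limit is two-dimensional. To our knowledge, the three-dimensional system (QG) with a wall has not been justified before.

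Conservation of circulation at each height goes back in the physical literature to Howard and Siegmann \cite{HS} and McWilliams \cite{Mc}. Novack and Vasseur built weak \cite{NV1} and classical \cite{NV2} solutions of (QG). They pointed out that the Dirichlet condition $\Psi=0$, which underlies the spectral version of SQG studied in \cite{CN}, does not conserve these circulations in general. Our theorems show that the Boussinesq dynamics selects the circulation condition.

The obstruction caused by slow Kelvin waves is discussed by Deremble, Johnson, and Dewar \cite{DJD} and by Venaille \cite{Ve}. Starting from the hydrostatic equations, they formally couple the interior flow to a wall layer of thickness $\ep$. In our setting such a layer can have no effect of order one in $L^2$ on times of order one. For the linear theory of these waves in containers, see Friedlander and Siegmann \cite{FS} and Colin de Verdi\`ere and Vidal \cite{CV}.

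We use several known ideas. Filtering by the wave group follows Schochet \cite{Sc}, and its combination with relative energy follows Masmoudi \cite{Ma}. Lemma \ref{triad} is a version for our system of the triad relations of Hasselmann \cite{Ha} and of Greenspan's observation \cite{Gr} that inertial modes do not resonantly drive geostrophic flow. The frequency-localized Rellich argument in Lemma \ref{modes} is of the kind used in \cite{BHT}.

The paper is organized as follows. Section \ref{sec2} sets up the primitive equations and the averaged system. Section \ref{sec3} studies the normal modes and their interactions. Section \ref{sec4} solves the averaged system and passes to the limit.

\section{The Primitive Equations}\label{sec2}
In this section $S>0$ is arbitrary. Let $KU=(\beta_0\mathbb{P}(y\,e_3\times u),0)$, which is bounded and skew-adjoint. For $U,U'\in\cH$ and $\Phi=(\varphi,\beta)\in C^1(\overline D)$ put
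$$\cT(U,U',\Phi)=\int_D(u\cdot\nabla\varphi)\cdot u'+\big(u\cdot\nabla(\lambda\beta)\big)b',\qquad \cT_s(U,U',\Phi)=\cT(U,U',\Phi)+\cT(U',U,\Phi).$$
Then $|\cT(U,U',\Phi)|\lesssim\|U\|\|U'\|\|\Phi\|_{C^1}$, and $\cT(U,U',\Phi)=-(u\cdot\nabla U',\Phi)$ if $U'\in C^1$.

\subsection{Dissipative Solutions}\label{dissipative}
Extend $S$ to a smooth positive function on $\mathbb{R}$ which is constant outside a compact set. Let $\bar b(z)=\int_0^zS$, let $Z$ be the inverse function of $\bar b$, and define
$$e_\ep(z,b)=\frac1\ep\int_0^b\big[Z(\bar b(z)+\ep r)-z\big]\,dr,\qquad \cE_\ep(U)=\int_D\tfrac12|u|^2+e_\ep(z,b).$$
Since $\bar b+\ep b$ is transported, the material derivative of $e_\ep$ is $-\ep^{-1}wb$. Hence classical solutions conserve $\cE_\ep$. Uniformly in $\ep$,
\begin{equation}\label{ape}
0<c\le\partial_b^2e_\ep\le C,\qquad |\partial_be_\ep-\lambda b|\le C\ep b^2,\qquad |e_\ep-\tfrac12\lambda b^2|\le C\ep|b|^3 .
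\end{equation}
The following notion is in the spirit of \cite{Li,BDS,EL}. We fix a constant $C_0$ independent of $\ep$.

\begin{definition}
A weakly continuous map $U:[0,T]\to\cH$ is a \emph{dissipative solution} of $(B_\ep)$ if the defect $\cD(t)=\cE_\ep(U(0))-\cE_\ep(U(t))$ is nonnegative and
\begin{equation}\label{diss}
\Big|\big[(U,\Phi)\big]_0^t-\int_0^t(U,\partial_t\Phi+\ep^{-1}L\Phi+K\Phi)+\cT(U,U,\Phi)\Big|\le C_0\int_0^t\cD\,\|\Phi\|_{C^1}
\end{equation}
for all $t\le T$ and all real $\Phi\in C([0,T];C^1(\overline D))\cap C^1([0,T];\cH)$.
\end{definition}
Any weak solution which obeys the energy inequality and admits test fields tangent to $\partial D$ is dissipative. Our proofs are unchanged if $o(1)\sup_t\|\Phi\|_{C^1}$ is added to the right side of \eqref{diss}. They therefore also cover Leray solutions with free-slip boundary conditions and a viscosity in the momentum equation which tends to zero at any rate.

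\begin{lemma}
If $C_0$ is large enough in terms of $S$, every datum in $\cH$ gives rise to a global dissipative solution.
\end{lemma}
\begin{proof}
Choose a sequence $\varphi_j$ which is $C^1$-dense among the divergence-free $C^1$ fields tangent to $\partial D$. Project the momentum equation and its datum onto the span of $\varphi_1,\dots,\varphi_m$, and solve the equation for $b$ by characteristics. Schauder's theorem gives a local solution $U_m$ of this coupled problem, as in \cite[Chapter 2]{Li}. It conserves $\cE_\ep$, so it is global and bounded in $\cH$. The left side of \eqref{diss} vanishes for $U_m$ when the velocity of $\Phi$ lies in the span. Hence a subsequence converges weakly in $\cH$, locally uniformly in time, to some $U$. Uniform convexity of $\cE_\ep$ gives $\limsup_m\|U_m(t)-U(t)\|^2\le C\cD(t)$. Since
$$\cT(U_m,U_m,\Phi)-\cT(U,U,\Phi)=\cT(U_m-U,U_m-U,\Phi)+o(1),$$
Fatou's lemma gives \eqref{diss} for these $\Phi$. The general case follows by density.
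\end{proof}

\subsection{Balanced States}\label{balanced}
We have $LU=0$ exactly when $w=0$ and $e_3\times u-be_3=-\nabla\psi$ for some $\psi\in H^1(D)$, that is, when $U=\cG\psi$. The condition $u\cdot\nu=0$ then reads $\partial_\tau\psi=0$ on the wall. Thus $\ker L=\cG\mathbb{H}$, and $(\cG\psi,\cG\psi')=\int\tilde\nabla\psi\cdot\nabla\psi'$ is the scalar product used in \cite{NV1}. Smooth functions are dense in $\mathbb{H}$: truncate the cosine series in $z$, and approximate each coefficient in $H^1(\Omega)$ by smooth functions which are locally constant near $\partial\Omega$. With $V_0=\cG\Psi$, equation \eqref{qgweak} is therefore equivalent to
\begin{equation}\label{qgproj}
(\partial_tV_0+KV_0,\phi)=\cT(V_0,V_0,\phi)\qquad\text{for all }\phi\in\ker L\cap C^1 .
\end{equation}

Suppose that $\Psi$ is smooth, and let $X$ be the bracket in \eqref{qgweak}. That equation says that $\dv X=0$, that $X_3=0$ on the lids, and that $\oint_{\partial_i\Omega\times\{z\}}X\cdot\nu=0$. The first two conditions are the transport equations in (QG). The third is conservation of circulation, since $(v\cdot\nabla\grad\Psi)\cdot\nu=\frac12\partial_\tau|v|^2$ on the wall.

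\subsection{Resonant Triads and the Averaged System}
For $\sigma\in\mathbb{R}$ let $E_\sigma=\ker(L-i\sigma)$ in the complexification of $\cH$, so that $E_{-\sigma}=\overline{E_\sigma}$. Let $P_\sigma$ be the orthogonal projection of $L^2(D)^4$ onto $E_\sigma$. We call $\sigma$ a \emph{frequency} if $E_\sigma\neq\{0\}$. There are countably many frequencies.

\begin{lemma}[Triad Identities]\label{triad}
Let $U_j\in E_{\sigma_j}\cap C^1(\overline D)$, where $\sigma_1+\sigma_2+\sigma_3=0$. Put $I_3=\cT_s(U_1,U_2,U_3)$, and define $I_1,I_2$ by cyclic permutation. Then
$$I_1+I_2+I_3=0,\qquad \sigma_jI_k=\sigma_kI_j\quad\text{for all }j,k .$$
\end{lemma}
\begin{proof}
Write $U_j=(u_j,b_j)$, with vertical velocity $w_j$. Let $\theta_j=b_j/N$ and $Y_j=(u_j,\theta_j)$. Then $i\sigma_jY_j=\mathsf{M}Y_j+(\nabla p_j,0)$, where $\mathsf{M}(z)$ is the skew matrix $(u,\theta)\mapsto(e_3\times u-N\theta e_3,Nw)$. In particular $p_j\in C^2$ and $w_j=i\sigma_j\theta_j/N$. Define
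$$t_1=\int(u_1\cdot\nabla Y_3)\cdot Y_2,\qquad \pi_1=\int\nabla^2p_1(u_2,u_3),\qquad r=i\int\frac{N'}{N^2}\theta_1\theta_2\theta_3,$$
and define $t_2,t_3,\pi_2,\pi_3$ cyclically. We have $\cT(U_1,U_2,U_3)=t_1-\sigma_1r$ and, after integrating by parts, $\cT(U_2,U_1,U_3)=-t_2-\sigma_2r$. Hence $I_3=t_1-t_2+\sigma_3r$, which gives the first identity.

Next insert the equations for $Y_2$ and $Y_3$ into $t_1$. Because $\mathsf{M}$ is skew,
$$-i\sigma_1t_1=i(\sigma_2+\sigma_3)t_1=\int w_1(\mathsf{M}'Y_3)\cdot Y_2+\pi_3-\pi_2=i\sigma_1(\sigma_3-\sigma_2)r+\pi_3-\pi_2 .$$
The cyclic sum of the right side is zero. Therefore
$$\sigma_1I_3-\sigma_3I_1=\sigma_1(t_1-t_2)-\sigma_3(t_2-t_3)=\sigma_1t_1+\sigma_2t_2+\sigma_3t_3=0,$$
and the other pairs follow by permutation.
\end{proof}

We shall approximate $U^\ep$ by $\sum_\sigma e^{-i\sigma t/\ep}V_\sigma(t)$, where $V_\sigma\in E_\sigma$ and $V_{-\sigma}=\overline{V_\sigma}$. The amplitudes are to solve the \emph{averaged system}
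\begin{equation}\label{avg}
(\partial_tV_\sigma+KV_\sigma,\phi)=\sum_{\sigma_1+\sigma_2=\sigma}\cT(V_{\sigma_1},V_{\sigma_2},\phi)\qquad\text{for all }\phi\in E_{-\sigma}\cap C^1 .
\end{equation}
A solution on $[0,T]$ is \emph{summable} if each $V_\sigma$ lies in $C([0,T];C^1(\overline D))\cap C^1([0,T];\cH)$ and $\sum_\sigma\sup_t(\|V_\sigma\|_{C^1}+\|\partial_tV_\sigma\|)<\infty$.

Lemma \ref{triad} with frequencies $(\sigma,-\sigma,0)$, $\sigma\ne0$, gives $I_3=0$ and $I_1+I_2=0$. By the first relation, \emph{the equation \eqref{avg} for $V_0$ is exactly \eqref{qgproj}, whatever the waves are}. Write $V_0=\cG\Psi$ and $v=\grad^\perp\Psi$, and for $W=(u,b)$ put
$$\cA(t)W=-v\cdot\nabla W-u\cdot\nabla V_0-KW .$$
The second relation, applied to $(W,\overline W,V_0)$, gives
\begin{equation}\label{skew}
\operatorname{Re}\langle\cA W,W\rangle=0\qquad\text{for }W\in E_\sigma\cap C^1,\ \sigma\neq0.
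\end{equation}
If $u_\sigma$ denotes the velocity of $V_\sigma$, the equations \eqref{avg} with $\sigma\ne0$ hold provided that
\begin{equation}\label{wave}
\partial_tV_\sigma=P_\sigma\cA V_\sigma-\sum_{\substack{\sigma_1+\sigma_2=\sigma\\ \sigma_1,\sigma_2\neq0}}P_\sigma(u_{\sigma_1}\cdot\nabla V_{\sigma_2}).
\end{equation}

\section{The Spectral Problem}\label{sec3}
Throughout this section $\min S>1$. For $U=(u,b)$ we write
$$\zeta=\lambda b,\qquad\omega=\curl u,\qquad A=\omega+\nabla\zeta,\qquad G=\frac{A}{S-1}.$$
We extend fields to $\tD$ with the parities of Definition \ref{compatible}, and we extend $S$ evenly. This removes the edges, since $\tD$ has smooth boundary. On $\tD$ we use elliptic regularity for the Neumann problem, which shows in particular that $\mathbb{P}$ is bounded on $H^1$. We also use div-curl regularity \cite{ABDG}: if $X\in L^2$ has $\dv X,\curl X\in H^m$, and either $X\cdot\nu=0$ or $X\times\nu=0$ on the boundary, then
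$$\|X\|_{H^{m+1}}\lesssim\|\dv X\|_{H^m}+\|\curl X\|_{H^m}+\|X\|_{L^2}.$$

\subsection{A Commuting Elliptic Operator}
Let $\cV=\{U\in\cH\cap H^1(D):b=0\text{ on the lids}\}$. Its elements extend to $H^1(\tD)$, and $Q(U,U)+\|U\|^2\approx\|U\|_{H^1}^2$ on $\cV$. So the form \eqref{Q} defines a nonnegative self-adjoint operator $\Gamma$ on $\cH$, with compact resolvent and form domain $\cV$.

\begin{lemma}[Commutation]\label{commute}
The operators $L$ and $\Gamma$ commute. Consequently $\cH$ has an orthonormal basis of joint eigenvectors.
\end{lemma}
\begin{proof}
Since $\mathbb{P}$ is bounded on $H^1(\tD)$, the operator $L$ is bounded on $\cV$. Let $U\in\cV$ be real, and mark with a dot the quantities associated with $\dot U=-LU$. Then $\dot\zeta=-w$ and $\dot\omega=\partial_zu+S\nabla\zeta\times e_3$. The identity $\omega\times e_3=\partial_zu-\nabla w$ gives
\begin{equation}\label{Gdot}
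\dot A=(S-1)(G+\nabla\zeta)\times e_3 .
\end{equation}
Therefore
$$Q(\dot U,U)=\int(\nabla\zeta\times e_3)\cdot A-\nabla w\cdot\nabla\zeta=\int\nabla\zeta\cdot(e_3\times\omega-\nabla w)=-\int\nabla\zeta\cdot\partial_zu .$$
On $\tD$ the field $\partial_zu$ is an $L^2$ limit of difference quotients of $u$, so it is orthogonal to gradients. Thus $Q(LU,U)=0$. The unitary group $e^{tL}$ preserves $\cV$ and $Q$, and hence commutes with $\Gamma$. It remains to diagonalize $L$ on each eigenspace of $\Gamma$.
\end{proof}

\begin{lemma}[Higher Regularity]\label{reg}
Let $W=(u,b)\in(\ker L)^\perp$.
\begin{enumerate}
\item If $W\in\operatorname{Dom}\Gamma$ and $\Gamma W=(f,Sg)$, then $G_3=0$, and on $\tD$
\begin{equation}\label{system}
\begin{gathered}
\curl G=f,\qquad\dv G=-g,\qquad\Delta\zeta=-(S-1)g,\\
G\times\nu=0,\qquad(G+\nabla\zeta)\cdot\nu=0\quad\text{on }\partial\tD .
\end{gathered}
\end{equation}
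\item If $W\in\operatorname{Dom}\Gamma^{3/2}$, then $\|W\|_{C^1(\overline D)}\lesssim\|W\|_{H^3(D)}\lesssim\|(1+\Gamma)^{3/2}W\|$.
\item If $W\in H^3(D)$ is compatible, then $W\in\operatorname{Dom}\Gamma^{3/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $W\in H^1(D)$. Testing against $\cG\psi$, with $\psi$ smooth and zero near the wall, shows that $A_3=0$ in $D$ and that $\zeta=0$ on the lids. Since $G_3=0$,
\begin{equation}\label{divG}
\Delta\zeta=\dv A=(S-1)\dv G .
\end{equation}

In case (1), we have for all $U'\in\cV$
\begin{equation}\label{formeq}
\int G\cdot\curl u'+(G+\nabla\zeta)\cdot\nabla\zeta'=\int f\cdot u'+Sg\zeta' .
\end{equation}
Neither side changes when a gradient is added to $u'$, and on $\tD$ both sides vanish for test fields of the opposite parity. So \eqref{formeq} holds on $\tD$ for all $u',\zeta'\in H^1$. This gives $\curl G=f$, the two boundary conditions, and $-\dv G-\Delta\zeta=Sg$. With \eqref{divG} we obtain \eqref{system}.

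In case (2), $\Gamma W\in\cV$, so $f,g\in H^1(\tD)$. The div-curl estimate gives $G\in H^2(\tD)$. The extended $S$ is Lipschitz, so the Neumann problem gives $\zeta\in H^3(\tD)$. The field $(S-1)G$ is odd, belongs to $H^2(D)$, and vanishes on the lids, so it belongs to $H^2(\tD)$. Then $\curl u=(S-1)G-\nabla\zeta$ gives $u\in H^3(\tD)$. Each step comes with the corresponding estimate.

In case (3), compatibility gives the two boundary conditions of \eqref{system} on the wall, and $G=0$ on the lids. Integration by parts and \eqref{divG} yield \eqref{formeq} with $f=\curl G$ and $g=-\dv G$, both in $H^1(D)$. The field $f$ is divergence-free, and it is tangent to $\partial D$ because $G\times\nu=0$ there. The function $g$ involves only horizontal derivatives of $G$, so it vanishes on the lids. Hence $\Gamma W\in\cV$.
\end{proof}
In particular, $E_\sigma\cap C^1$ is dense in $E_\sigma$ for every $\sigma$.

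\subsection{Generic Absence of Resonances}
For $c>0$, consider the rotating shallow water operator
$$\cM_c(m,\eta)=(e_3\times m+c\grad\eta,\ c\dv m).$$
Here $m$ is a horizontal field on $\Omega$ with $m,\dv m\in L^2$ and $m\cdot\nu=0$, and $\eta\in H^1(\Omega)$. This operator is skew-adjoint on $L^2(\Omega)^3$ and does not depend on $S$ or $h$. Let $\mu_1(c,S)>\mu_2(c,S)>\cdots$ be the Dirichlet eigenvalues of $c^2\partial_z^2+S$ on $(0,h)$.

\begin{lemma}[Dispersion Relation]\label{dispersion}
Let $\sigma\ne0$. An element of $E_\sigma$ with $\zeta=0$ is zero. If $0\ne\phi\in E_\sigma$ and $\Gamma\phi=\gamma\phi$, then $\gamma>0$. With $c=\gamma^{-1/2}$, the number $i\sigma$ is an eigenvalue of $\cM_c$, and $c^2\partial_z^2\zeta+S\zeta=\sigma^2\zeta$. In particular, $\sigma^2=\mu_k(c,S)$ for some $k$.
\end{lemma}
\begin{proof}
On $E_\sigma$ we have $w=i\sigma\zeta$. If $\zeta=0$, then at almost every height $u$ is a divergence-free field tangent to $\partial\Omega$, so $e_3\times u$ is a horizontal gradient. Hence $i\sigma\|u\|_{L^2}^2=\int(e_3\times u)\cdot\bar u=0$. This proves the first claim. It also gives $\gamma>0$, because $\gamma\|\phi\|^2\ge\|\nabla\zeta\|_{L^2}^2$.

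By \eqref{Gdot}, $i\sigma G=e_3\times(G+\nabla\zeta)$. By \eqref{system}, $(\curl G)_3=\gamma w=i\sigma\gamma\zeta$, and $G\cdot\tau=0$ on the wall. These equations say that $(m,\eta)=(e_3\times G,-\zeta/c)$ satisfies $\cM_c(m,\eta)=i\sigma(m,\eta)$ at each height. Taking the horizontal curl and divergence of the equation for $m$ gives $-\lap\zeta=\gamma(\sigma^2-1)\zeta$, where $\lap$ is the horizontal Laplacian. Subtract this from $-\Delta\zeta=\gamma(S-1)\zeta$ to obtain the vertical equation.
\end{proof}

\begin{lemma}[Horizontal Branches]\label{branches}
There are countably many real-analytic functions $s_j:(0,\infty)\to(0,\infty)$, with $s_j'>0$ and $s_j(c)\to\infty$ as $c\to\infty$, such that every eigenvalue $i\sigma$ of $\cM_c$ with $\sigma>0$ has the form $is_j(c)$.
\end{lemma}
\begin{proof}
Write $\cM_c=J+c\mathcal{N}$, where $J(m,\eta)=(e_3\times m,0)$. Let $\Pi$ project onto $\ker\mathcal{N}$, which consists of the pairs with $\dv m=0$ and $\eta$ constant. The operator $1-\Pi$ is compact from the domain of $\mathcal{N}$ to $L^2$, and $\|(1-\Pi)e\|\lesssim\|\mathcal{N}e\|$. As in the preceding proof, $\Pi J\Pi=0$, so $J=(1-\Pi)J+\Pi J(1-\Pi)$. It follows that $(\cM_c-1)^{-1}J(c\mathcal{N}-1)^{-1}$ is compact. By Weyl's theorem, the nonzero spectrum of $\cM_c$ consists of isolated eigenvalues of finite multiplicity. By Rellich's theorem \cite[Chapter VII]{Ka2}, these lie locally on finitely many analytic branches $is(c)$, with analytic unit eigenvectors $e=(m,\eta)$. Countably many local branches cover them all.

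Since $c\dv m=is\eta$, we have $s'=-i\langle\mathcal{N}e,e\rangle=2s\|\eta\|_{L^2}^2/c$. Also $is\Pi e=\Pi J(1-\Pi)e$. If $\eta=0$, then $e=\Pi e$, and this identity gives $e=0$. Hence $0<s'\le2s/c$. A branch therefore has a finite positive limit at any endpoint in $(0,\infty)$, and Rellich's theorem continues it. Finally,
$$1\le(1+s^{-1})\|(1-\Pi)e\|\lesssim(1+s^{-1})(1+s)/c,$$
so the increasing function $s$ tends to infinity with $c$.
\end{proof}

We call $(\Omega,h,S)$ \emph{triad-free} if no three nonzero frequencies, with repetitions allowed, sum to zero. We call it \emph{non-resonant} if, in addition, each $E_\sigma$ with $\sigma\neq0$ lies in a single eigenspace of $\Gamma$.

\begin{proposition}\label{generic}
Fix $\Omega$.
\begin{enumerate}
\item If $S>1$ is constant, then $(\Omega,h,S)$ is triad-free for all but countably many $h$.
\item Fix $h$. The non-resonant profiles are residual in $\{S\in C^\infty([0,h]):\min S>1\}$. Moreover, let $S_0$ and $p_n$ be smooth, with the span of the $p_n$ dense in $C([0,h])$. Assume that $\sum\|p_n\|_{C^m}<\infty$ for all $m$ and that $\sum\|p_n\|_{L^\infty}<\min S_0-1$. If the $\xi_n$ are independent and uniform on $[-1,1]$, then $S_0+\sum\xi_np_n$ is almost surely non-resonant.
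\end{enumerate}
\end{proposition}
\begin{proof}
By Lemmas \ref{commute}, \ref{dispersion} and \ref{branches}, every positive frequency has the form $\sigma_{jk}=s_j(c)$, where $c$ solves
\begin{equation}\label{cross}
s_j(c)^2-\mu_k(c,S)=0 .
\end{equation}
The left side has positive derivative in $c$, so there is at most one root for each $(j,k)$.

(1) Here \eqref{cross} reads $s_j(c)^2+(\pi kc/h)^2=S$. It has a root exactly when $s_j(0+)<N$, a condition independent of $h$. In that case $\sigma_{jk}$ is analytic in $h\in(0,\infty)$. The root stays bounded as $h\to\infty$, so $\sigma_{jk}\to N$. For any three of these functions, $\sigma_1+\sigma_2-\sigma_3$ is analytic and tends to $N\neq0$. It therefore has countably many zeros.

(2) Let $S$ range over the Banach space $C([0,h])$. The eigenvalue $\mu_k$ is simple, hence analytic in $(c,S)$. By the implicit function theorem, $\sigma_{jk}$ is defined and analytic on an open set of profiles, and
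$$d\sigma_{jk}[\dot S]=a\int_0^h\chi^2\dot S,\qquad a=\frac{s_j'}{2s_js_j'-\partial_c\mu_k}>0,$$
where $\chi$ is the normalized $k$th vertical eigenfunction. Since $\mu_k$ is strictly monotone in $c$, two joint eigenvectors with the same $\sigma$ and different $\gamma$ have different $k$. So a resonant profile is a zero of one of countably many analytic functions of the two types
$$F=\sigma_{jk}-\sigma_{j'k'}\quad(k\ne k'),\qquad F=\sigma_1+\sigma_2-\sigma_3,$$
where $\sigma_1,\sigma_2,\sigma_3$ are any three of the $\sigma_{jk}$.

We claim that no such $F$ vanishes on a nonempty open set. For the first type, $dF=0$ would make the squares of the two eigenfunctions proportional, although they have different numbers of zeros. For the second type, $dF=0$ gives
\begin{equation}\label{squares}
a_1\chi_1^2+a_2\chi_2^2=a_3\chi_3^2 .
\end{equation}
Choose $S$ in the open set which takes four different constant values on four intervals. On an interval where $S=S_*$, we have $\chi_n''=\ell_n\chi_n$ with $\ell_n=(\sigma_n^2-S_*)/c_n^2$. Because $\sigma_3>\sigma_1,\sigma_2$, each of the equations $\ell_3=0$, $\ell_3=\ell_1$, $\ell_3=\ell_2$ holds for at most one value of $S_*$. On one of the four intervals, none of them holds. There $y_n=(\chi_n^2)'$ satisfies $y_n''=4\ell_ny_n$. Applying $(\partial_z^2-4\ell_1)(\partial_z^2-4\ell_2)\partial_z$ to \eqref{squares} gives $y_3=0$. Then $\chi_3$ is constant on the interval, and it vanishes there because $\ell_3\ne0$. This is impossible for an eigenfunction, and the claim follows.

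Let $\partial_n$ denote differentiation in the direction $p_n$. By analyticity and the density of the span, at each zero of $F$ some derivative $\partial^\alpha F$ is nonzero. The zero set is therefore covered by the countably many sets $\{\partial^\alpha F=0,\ \partial_n\partial^\alpha F\ne0\}$. Each of these is locally closed and meets every line in the direction $p_n$ in a countable set. So it is nowhere dense in $C^\infty$, and it has probability zero by Fubini's theorem.
\end{proof}

\subsection{Interaction Estimates for Constant Stratification}
Now let $S>1$ be constant. We make no assumption on resonances. The Fourier projections in $z$ commute with $L$. By Lemma \ref{dispersion}, the component $\zeta$ of a joint eigenvector in $E_\sigma$, $\sigma\ne0$, has a single vertical wavenumber, and hence so does the whole eigenvector. Thus $|\sigma|<N$ and $E_\sigma=\bigoplus_{k\ge1}E_{\sigma,k}$, where $E_{\sigma,k}$ is finite-dimensional and has vertical wavenumber $\pi k/h$. On $E_{\sigma,k}$ we have $(S-1)\Gamma=\kappa^2$, with
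\begin{equation}\label{kappa}
\kappa=\kappa_{\sigma,k}=\frac{\pi k}{h}\sqrt{\frac{S-1}{S-\sigma^2}}\gtrsim k .
\end{equation}
A \emph{mode} is a unit vector in one of the spaces $E_{\sigma,k}$ with $\sigma\ne0$. Implicit constants in this subsection do not depend on $\sigma$ or $k$. For $F=(f,Sg)$ define the first-order boundary operator
$$\cB F=\big((\curl f+\nabla g)\times\nu,\ (\curl f+S\nabla g)\cdot\nu\big).$$
Near each component of the wall we use coordinates $(d,s,z)$, where $d$ is the distance to the wall and $s$ is arclength on $\partial\Omega$. In these coordinates $\lap=\partial_d^2+a(d,s)\partial_s^2$ up to first-order terms, and $a(0,s)=1$.

\begin{lemma}[Bounds on Modes]\label{modes}
Every mode $\phi=(u,S\zeta)$ is reflection-smooth, solves $-\Delta\phi=\kappa^2\phi$, and satisfies $\cB\phi=0$ on the wall. Moreover,
\begin{equation}\label{modebounds}
\|\phi\|_{H^m}\lesssim_m\kappa^m,\qquad\|\phi\|_{C^m}\lesssim_m\kappa^{m+1},\qquad\|\phi\|_{H^{-1/2}(\partial\tD)}\lesssim1,\qquad|\sigma|\gtrsim k^{-1}.
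\end{equation}
For every smooth $F$ on $\tD$ with the parities of Definition \ref{compatible},
\begin{equation}\label{green}
\kappa^2(F,\phi)=(-\Delta F,\phi)+\int_{\partial\Omega\times(0,h)}\cB F\cdot(u,\zeta).
\end{equation}
\end{lemma}
\begin{proof}
The equation and the boundary condition follow from \eqref{system}. The form $Q$ gives $\|\phi\|_{H^1}\lesssim\kappa$. As $S$ is constant, the proof of Lemma \ref{reg}(2) works at every order and gives $\|\phi\|_{H^{m+2}}\lesssim\kappa^2\|\phi\|_{H^m}+\|\phi\|_{H^1}$. This proves the first bound. Each component of $\phi$ is a function on $\Omega$ times a sine or cosine in $z$. So the second bound follows from the two-dimensional inequality $\|f\|_{L^\infty}^2\lesssim\|f\|_{L^2}\|f\|_{H^2}$.

For the third bound, let $\Theta=\vartheta(-i\nabla_{s,z}/\kappa)$, where $\vartheta\in C_c^\infty(\{|\xi|<\frac12\})$ equals one near zero. Let $\phi'=\chi(d)\Theta\phi$, where $\chi$ is a cutoff equal to one near $d=0$. The commutator $[\Theta,a]$ has norm $O(\kappa^{-1})$ on $L^2$, so
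$$\|(\partial_d^2+a\partial_s^2+\partial_z^2+\kappa^2)\phi'\|_{L^2}\lesssim\kappa .$$
Multiply by $\partial_d\overline{\phi'}$, take the real part, and integrate by parts. This gives
$$\int_{d=0}|\partial_d\phi'|^2+\kappa^2|\phi'|^2-|\nabla_{s,z}\phi'|^2\lesssim\kappa^2 .$$
By the support of $\vartheta$, we get $\|\Theta\phi\|_{L^2(\partial\tD)}\lesssim1$. The remaining frequencies satisfy
$$\|(1-\Theta)\phi\|_{H^{-1/2}(\partial\tD)}\lesssim\kappa^{-1/2}\|\phi\|_{L^2(\partial\tD)}\lesssim\kappa^{-1/2}\|\phi\|^{1/2}\|\phi\|_{H^1}^{1/2}\lesssim1 .$$

For the fourth bound, write $i\sigma u=e_3\times u-be_3+\nabla p$. Together with $w=i\sigma\zeta$, this gives $\|\phi-\cG p\|\lesssim|\sigma|$, and $\partial_\tau p=i\sigma u\cdot\tau$ on the wall. Subtract from the trace of $p$ its mean on each curve $\partial_i\Omega\times\{z\}$. The result has $H^{1/2}$ norm $O(|\sigma|\kappa)$, so it has an extension $p'$ with $\|p'\|_{H^1}\lesssim|\sigma|\kappa$. Now $\cG(p-p')\in\ker L$ is orthogonal to $\phi$. Hence $1\le\|\phi-\cG(p-p')\|\lesssim|\sigma|\kappa$. If $|\sigma|\le1$, then $\kappa\le\pi k/h$, and the bound follows.

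Finally, let $B=\omega+S\nabla\zeta$. We have $\kappa^2u=\curl A$ and $\kappa^2S\zeta=-\dv B$, with $A\times\nu=0$ and $B\cdot\nu=0$ on the wall. By parity, the lids contribute no boundary terms. Therefore
$$\kappa^2(F,\phi)=\int\curl f\cdot A+\nabla g\cdot B=\int(\curl f+\nabla g)\cdot\curl u+(\curl f+S\nabla g)\cdot\nabla\zeta .$$
Integrate by parts once more, and use that $u$ is orthogonal to $\nabla\dv f$, to obtain \eqref{green}.
\end{proof}

We record two consequences. Let $\phi,\phi'$ be modes with wavenumbers $\kappa,\kappa'$. By \eqref{green} and the $H^{-1/2}$ bound,
\begin{equation}\label{decay}
\kappa'^2|(F,\phi')|\lesssim\|F\|_{H^2},
\end{equation}
with no condition on $F$ at the wall. Next, let $X$ be a reflection-smooth velocity field tangent to the wall, and take $F=X\cdot\nabla\phi$. Then $(\Delta+\kappa^2)F=[\Delta,X\cdot\nabla]\phi$. Extend the coefficients of $\cB$ smoothly to $\tD$. Since $\cB\phi$ vanishes on the wall and $X$ is tangent, we have $\cB F=[\cB,X\cdot\nabla]\phi$ there. Estimating the first commutator in $L^2$ and the second in $H^1$, we find from \eqref{green} that
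\begin{equation}\label{comm}
|\kappa'^2-\kappa^2|\,|(X\cdot\nabla\phi,\phi')|\lesssim\|X\|_{C^1}\kappa^2+\|X\|_{C^2}\kappa .
\end{equation}

For $\sigma\neq0$, let $X_\sigma$ be the space of $W=\sum_kW_k\in E_\sigma$, $W_k\in E_{\sigma,k}$, with finite norm
$$\|W\|_{X_\sigma}^2=\sum_kk^2\varpi_{\sigma,k}^2\|W_k\|^2,\qquad\varpi_{\sigma,k}=\frac{\kappa_{\sigma,k}^2}{|\sigma|}.$$
By \eqref{modebounds} and the Cauchy--Schwarz inequality,
\begin{equation}\label{embed}
\sum_{k\ge n}\|W_k\|_{C^1}\lesssim n^{-1/2}\|W\|_{X_\sigma}\qquad(n\ge1).
\end{equation}
The next estimate is what allows us to treat every cylinder. It shows that resonant wave interactions lose no derivatives.

\begin{proposition}[Resonant Interactions]\label{algebra}
Let $\sigma_1$, $\sigma_2$ and $\sigma=\sigma_1+\sigma_2$ be nonzero. If $W\in X_{\sigma_1}$ and $W'\in X_{\sigma_2}$ have velocities $u$ and $u'$, then
$$\|P_\sigma(u\cdot\nabla W'+u'\cdot\nabla W)\|_{X_\sigma}\lesssim\|W\|_{X_{\sigma_1}}\|W'\|_{X_{\sigma_2}} .$$
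\end{proposition}
\begin{proof}
Let $\phi_j\in E_{\sigma_j,k_j}$ be modes with velocities $u_j$, where $\sigma_3=-\sigma$, and define $I_j$ as in Lemma \ref{triad}. Integration in $z$ shows that $I_3=0$ unless $k_3=|k_1\pm k_2|$. We claim that in that case
\begin{equation}\label{key}
\varpi_3|I_3|\lesssim\varpi_1\varpi_2 .
\end{equation}
The proposition follows from \eqref{key}, because the sequences with $\sum(1+k^2)|a_k|^2<\infty$ form a convolution algebra on $\mathbb{Z}$.

By symmetry, assume that $\kappa_1\le\kappa_2$. By \eqref{kappa}, there is a constant $R\ge2$ such that $\pi k_3/h\le R\kappa_2$. Note also that $\kappa_j^2\le N\varpi_j$.

Suppose first that $\kappa_3\le R\kappa_2$. Lemma \ref{triad} lets us put the derivative on the lowest mode:
$$\varpi_3|I_3|=\kappa_3^2\frac{|I_1|}{|\sigma_1|}\lesssim\kappa_2^2\frac{\|\phi_1\|_{C^1}}{|\sigma_1|}\lesssim\varpi_1\varpi_2 .$$

Suppose now that $\kappa_3>R\kappa_2$. Then $|\sigma_3|>1$ by \eqref{kappa}, so $\varpi_3\le\kappa_3^2$. We have
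$$I_3=-(u_1\cdot\nabla\phi_2,\phi_3)-(u_2\cdot\nabla\phi_1,\phi_3).$$
Apply \eqref{comm} to the first term and \eqref{decay} to the second. By \eqref{modebounds},
$$\kappa_3^2|I_3|\lesssim\kappa_1^2\kappa_2^2+\kappa_1^3\kappa_2+\sum_{m=0}^2\|\phi_2\|_{H^m}\|\phi_1\|_{C^{3-m}}\lesssim\kappa_1^2\kappa_2^2 .$$
This proves \eqref{key}.
\end{proof}

\begin{lemma}[Summability of the Data]\label{data}
If $W\in(\ker L)^\perp$ is compatible and reflection-smooth, then $\sum_{\sigma\neq0}\|P_\sigma W\|_{X_\sigma}\lesssim\|W\|_{H^7}$.
\end{lemma}
\begin{proof}
Compatibility and $A_3=0$ give $\cB W=0$ on the wall. The same holds for the $k$th vertical Fourier component $W^k$ of $W$. For dyadic $R\gtrsim1$, let $\mathcal{F}$ be the sum over $\sigma$ of those spaces $E_{\sigma,k}$ with $R\le\kappa_{\sigma,k}<2R$. The form $Q$ gives $\|\Phi\|_{H^1}\lesssim R\|\Phi\|$ on $\mathcal{F}$. Since $k$ is fixed, the min-max principle and Weyl's law for the Neumann Laplacian of $\Omega$ give $\dim\mathcal{F}\lesssim R^2$.

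Given a unit vector $\Phi=\sum_\sigma\Phi_\sigma\in\mathcal{F}$, put $\Phi'=\sum_\sigma\kappa_{\sigma,k}^{-4}\Phi_\sigma$. Then $\|\Phi'\|\le R^{-4}$, and the trace inequality gives $\|\Phi'\|_{L^2(\partial\tD)}\lesssim R^{-7/2}$. Apply \eqref{green} to $W^k$ and then to $-\Delta W^k$. Only the second application produces a boundary term, so
$$|(W,\Phi)|\lesssim\|W^k\|_{H^4}\big(\|\Phi'\|+\|\Phi'\|_{L^2(\partial\tD)}\big)\lesssim R^{-7/2}\|W^k\|_{H^4}.$$
On $\mathcal{F}$ we have $k\varpi_{\sigma,k}\lesssim k^2R^2$, by the last bound in \eqref{modebounds}. Let $W_{\sigma,k}$ be the component of $W$ in $E_{\sigma,k}$. The Cauchy--Schwarz inequality in each $\mathcal{F}$ now gives
$$\sum_{\sigma,k}k\varpi_{\sigma,k}\|W_{\sigma,k}\|\lesssim\sum_k\sum_Rk^2R^2\cdot R\cdot R^{-7/2}\|W^k\|_{H^4}\lesssim\sum_kk^2\|W^k\|_{H^4}\lesssim\|W\|_{H^7}.$$
The left side dominates $\sum_\sigma\|P_\sigma W\|_{X_\sigma}$.
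\end{proof}

\section{Proof of the Theorems}\label{sec4}
\subsection{Approximate Solutions}
In this subsection we solve the averaged system under the hypotheses of Theorem \ref{main1}. For the balanced part we adapt the arguments of Yudovich \cite{Yu} and Kato \cite{Ka1} for the planar Euler equations. The splitting into a Neumann and a Dirichlet problem is described for the disk in \cite{NV2}.

\begin{lemma}[The Balanced Flow]\label{globalqg}
If $S$ is constant and $U_0$ is reflection-smooth, then (QG) has a global solution, smooth up to the boundary of $\tD$ and even in $z$, with $\cG\Psi(0)=PU_0$.
\end{lemma}
\begin{proof}
Let $q_0=(\curl u_0)_3+\lambda\partial_zb_0$ and $j_i(z)=\oint_{\partial_i\Omega\times\{z\}}u_0\cdot\tau$. For a bounded even function $q$ with $\int q=\int q_0$, let $\Psi[q]\in\mathbb{H}$ be the Lax--Milgram solution of
$$\int_D\tilde\nabla\Psi\cdot\nabla\psi=-\int_Dq\psi+\sum_i\int_0^hj_i\,\psi|_{\partial_i\Omega}\,dz\qquad\text{for all }\psi\in\mathbb{H}.$$
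By Stokes' theorem the identity also holds for constant $\psi$, and an integration by parts shows that $\cG\Psi[q_0]=PU_0$. Difference quotients in $z$ on $\tD$, followed by Dirichlet regularity at each height, give $\Psi\in H^2(\tD)$, as in \cite{NV1}. Then $\mathcal{L}\Psi=q$ and $\oint_{\partial_i\Omega}\partial_\nu\Psi=j_i$.

Near $\partial_i\Omega$, let $\Psi_i(d,z)$ be the mean of $\chi(d)\Psi$ over $s$. The mean of $a\partial_s^2\Psi$ equals that of $-\partial_sa\,\partial_s\Psi$. So $\Psi_i$ solves a Neumann problem for $\partial_d^2+\lambda\partial_z^2$, with smooth boundary data and a right side which involves only $q$, $\Psi$ and $\nabla\Psi$. The difference $\Psi-\sum_i\Psi_i$ vanishes on the wall, and its image under $\mathcal{L}$ is an expression of the same kind. The Calder\'on--Zygmund and Schauder theorems for these two problems give
$$\|\Psi\|_{W^{2,p}}\le Cp\,(1+\|q\|_{L^p}+\|\Psi\|_{W^{1,p}}),\qquad\|\Psi\|_{C^{2+r}}\le C_r(1+\|q\|_{C^r}+\|\Psi\|_{C^{1+r}})$$
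for $p\ge2$ and non-integer $r>0$, whenever the right sides are finite. The case $p=6$ bounds $\Psi$ in $C^{3/2}$. Hence $\|\Psi\|_{W^{2,p}}\le Cp(1+\|q\|_{L^\infty})$ for all $p\geq 2$. So $v=\grad^\perp\Psi[q]$ is log-Lipschitz, as well as divergence-free and tangent to the wall.

Fix $T$. Consider the convex set of continuous even functions $q(t,\cdot)$, $0\le t\le T$, with $\int q(t)=\int q_0$ and $|q|\le\|q_0\|_{L^\infty}+2\|\beta_0y\|_{L^\infty}$. Send $q$ to $(q_0+\beta_0y)\circ X_t^{-1}-\beta_0y$, where $X_t$ is the flow of $\grad^\perp\Psi[q]$. The log-Lipschitz bound makes these flows and their inverses uniformly H\"older and continuously dependent on $q$. The map is thus a continuous, compact self-map, and Schauder's theorem gives a H\"older continuous fixed point. If $q\in L^\infty_tC^r$, then $v$ and its flow lie in $L^\infty_tC^{1+r}$, and therefore so does $q$. Hence $q$ is smooth in space, and smooth in time by its equation. Smooth solutions are unique, by the $L^2$ estimate for the difference of two solutions of \eqref{qgproj}. Since $T$ is arbitrary, the solution is global.
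\end{proof}

\begin{lemma}[The Waves]\label{waves}
Under the hypotheses of Theorem \ref{main1}, the averaged system has a summable solution on $[0,T]$, with $V_0=\cG\Psi$ and $V_\sigma(0)=P_\sigma U_0$, in each of the following cases: $T$ is small; $T$ is given and $\|U_0-PU_0\|_{H^7}$ is small in terms of $T$ and $PU_0$; $(\Omega,h,S)$ is triad-free.
\end{lemma}
\begin{proof}
Take $\Psi$ from Lemma \ref{globalqg}. We first solve $\partial_tW=P_\sigma\cA W$ in $X_\sigma$, with bounds independent of $\sigma$. Let $\phi\in E_{\sigma,k}$ and $\phi'\in E_{\sigma,k'}$ be modes with $k\neq k'$. Only the vertical Fourier components of $V_0$ of orders $|k-k'|$ and $k+k'$ contribute to $\langle\cA\phi,\phi'\rangle$. Their velocities are tangent to the wall, and their $C^2$ norms decay faster than any power of the order. Since $\kappa'/\kappa=k'/k$, the estimate \eqref{comm} gives, for $t\le T$,
$$|\langle\cA\phi,\phi'\rangle|\le C_T\Big(\frac{k^2}{|k'^2-k^2|}+1\Big)|k-k'|^{-10}\le C_T\,k\,|k-k'|^{-10}.$$
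Here $C_T$ depends on $\Psi|_{[0,T]}$ but not on $\sigma$. Consider the Galerkin truncation of the equation to $k\le n$. By \eqref{skew},
$$\frac{d}{dt}\sum_kk^6\|W_k\|^2=\operatorname{Re}\sum_{k\ne k'}(k'^6-k^6)\langle\cA W_k,W_{k'}\rangle\le C_T\sum_{k\neq k'}\frac{k^3\|W_k\|\,k'^3\|W_{k'}\|}{|k-k'|^{2}} .$$
The right side is at most $C_T\sum k^6\|W_k\|^2$. For fixed $\sigma$, this sum is a constant multiple of $\|W\|_{X_\sigma}^2$. Let $n\to\infty$, using the compactness given by \eqref{embed}. We obtain a solution operator from time $t'$ to time $t\geq t'$ with norm at most $e^{C_T(t-t')}$ on $X_\sigma$. Uniqueness follows from \eqref{skew}.

Now consider families $(V_\sigma)_{\sigma\ne0}$ with $V_{-\sigma}=\overline{V_\sigma}$, each continuous in time with values in $\cH$, for which the norm $\sum_\sigma\sup_{t\le T}\|V_\sigma(t)\|_{X_\sigma}$ is finite. Write \eqref{wave} in Duhamel form on this Banach space. The field $W_0=U_0-PU_0$ is compatible and reflection-smooth, so by Lemma \ref{data} the linear term has norm at most $Ce^{C_TT}\|W_0\|_{H^7}$. By Proposition \ref{algebra}, the symmetrized bilinear term has norm at most $CTe^{C_TT}$. The contraction principle gives a solution as soon as
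$$CTe^{2C_TT}\|W_0\|_{H^7}\le1 .$$
In the triad-free case there is no bilinear term, and no condition is needed. By \eqref{embed}, each $V_\sigma$ is continuous with values in $C^1(\overline D)$, and $\sum_\sigma\sup_t\|V_\sigma\|_{C^1}<\infty$. The required bounds on $\partial_tV_\sigma$ then follow from \eqref{wave}.
\end{proof}

\subsection{Passing to the Limit}
We return to general $S$. Let $U^\ep$ be dissipative solutions with defects $\cD^\ep$, and suppose that $U^\ep(0)\to U_0$ in $\cH$. By \eqref{ape} and dominated convergence, $\cE_\ep(U^\ep(0))\to\frac12\|U_0\|^2$. In particular, $\|U^\ep(t)\|$ and $\cD^\ep(t)$ are uniformly bounded.

\begin{lemma}[Averaging]\label{averaging}
Let $\alpha\in\mathbb{R}$. Let $\ell(t)$, $0\le t\le T$, be a norm-continuous family of bounded linear functionals on $\cH$ which vanish on $E_{-\alpha}$. Then
$$\sup_{t\le T}\Big|\int_0^te^{-i\alpha t'/\ep}\,\ell(t')\big(U^\ep(t')\big)\,dt'\Big|\to0\qquad\text{as }\ep\to0.$$
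\end{lemma}
\begin{proof}
Write $\ell(t)=(\cdot,F(t))$. Then $F(t)$ is orthogonal to $E_\alpha$, so it lies in the closure of the range of $L-i\alpha$. Hence $F$ is a uniform limit of finite sums of terms $a(t)(L-i\alpha)\phi$, with $a$ smooth and $\phi\in\cH\cap C^1$. For one such term, apply \eqref{diss} to the real and imaginary parts of $\Phi=\ep a(t)e^{-i\alpha t/\ep}\phi$. We have
$$\partial_t\Phi+\ep^{-1}L\Phi=ae^{-i\alpha t/\ep}(L-i\alpha)\phi+O(\ep),$$
and every other term in \eqref{diss} is $O(\ep)$.
\end{proof}

\begin{proposition}[Stability]\label{stability}
Let $(V_\sigma)$ be a summable solution of \eqref{avg} on $[0,T]$. Assume either that $\min S>1$ or that $V_\sigma=0$ for all $\sigma\ne0$. Put
$$\Phi^\ep=\sum_\sigma e^{-i\sigma t/\ep}V_\sigma,\qquad M=\sup_{\ep,t}\|\Phi^\ep(t)\|_{C^1}.$$
Then, with $C$ depending only on $S$ and $C_0$,
$$\limsup_{\ep\to0}\ \sup_{t\le T}\big(\|U^\ep-\Phi^\ep\|^2+\cD^\ep\big)\le Ce^{CMT}\Big\|U_0-\sum_\sigma V_\sigma(0)\Big\|^2 .$$
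\end{proposition}
\begin{proof}
We drop the superscript $\ep$. The first identity of Lemma \ref{triad} gives
\begin{equation}\label{cubic}
\sum_{\sigma_1+\sigma_2+\sigma_3=0}\cT(V_{\sigma_1},V_{\sigma_2},V_{\sigma_3})=0 .
\end{equation}
Taking $\phi=V_{-\sigma}$ in \eqref{avg} and summing, we see that $\|\Phi(t)\|$ is constant. Define the relative energy
$$\mathcal{R}(t)=\cE_\ep(U(0))-(U(t),\Phi(t))+\tfrac12\|\Phi(t)\|^2 .$$
Expand $e_\ep(z,\cdot)$ to second order around the buoyancy component of $\Phi$, which is bounded by $M$. By \eqref{ape},
\begin{equation}\label{coercive}
\mathcal{R}\ge\cD+c\|U-\Phi\|^2-C_M\ep,
\end{equation}
where $c>0$ depends only on $S$. Now use $\Phi$ in \eqref{diss}, together with
$$\cT(U,U,\Phi)=\cT(U-\Phi,U-\Phi,\Phi)+\cT_s(U,\Phi,\Phi)-\cT(\Phi,\Phi,\Phi).$$
The terms of order $\ep^{-1}$ cancel, and we obtain
\begin{equation}\label{gronwall}
\mathcal{R}(t)\le\mathcal{R}(0)+CM\int_0^t\big(\|U-\Phi\|^2+\cD\big)+\int_0^t\cT(\Phi,\Phi,\Phi)-\sum_\alpha\int_0^te^{-i\alpha t'/\ep}\ell_\alpha(U)\,dt',
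\end{equation}
where
$$\ell_\alpha(\phi)=(\phi,\partial_tV_\alpha+KV_\alpha)+\sum_{\sigma_1+\sigma_2=\alpha}\cT_s(\phi,V_{\sigma_1},V_{\sigma_2}).$$
Here $V_\alpha=0$ if $\alpha$ is not a frequency. Summability gives $\sum_\alpha\sup_t\|\ell_\alpha\|<\infty$.

Let $\phi\in E_{-\alpha}\cap C^1$ and $\sigma_1+\sigma_2=\alpha$. By Lemma \ref{triad},
$$\cT_s(\phi,V_{\sigma_1},V_{\sigma_2})+\cT_s(\phi,V_{\sigma_2},V_{\sigma_1})=-\cT_s(V_{\sigma_1},V_{\sigma_2},\phi),$$
and so $\ell_\alpha(\phi)=0$ by \eqref{avg}. Such $\phi$ are dense in $E_{-\alpha}$ when $\alpha=0$ or $\min S>1$. In the remaining case $\ell_\alpha$ is identically zero. Lemma \ref{averaging} therefore shows that the last term in \eqref{gronwall} tends to zero uniformly in $t$. So does the integral of $\cT(\Phi,\Phi,\Phi)$, by \eqref{cubic} and the Riemann--Lebesgue lemma. Since $\mathcal{R}(0)\to\frac12\|U_0-\sum_\sigma V_\sigma(0)\|^2$, the result follows from \eqref{coercive} and Gr\"onwall's inequality.
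\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Lemma \ref{globalqg} gives $\Psi$. Lemma \ref{waves} and Proposition \ref{generic}(1) give a summable solution of the averaged system on each of the stated intervals. By Lemma \ref{commute}, $\sum_\sigma V_\sigma(0)=U_0$. Proposition \ref{stability} now gives the limit with $W=\sum_{\sigma\neq0}V_\sigma$. The norm of $W$ is constant, because $\sum_\sigma\|V_\sigma\|^2$ and $\|V_0\|^2$ are both conserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{generic}(2), it suffices to treat non-resonant $S$. The field $W_0=U_0-PU_0$ is compatible and lies in $H^3(D)$, so $W_0\in\operatorname{Dom}\Gamma^{3/2}$ by Lemma \ref{reg}(3). Each $E_\sigma$ with $\sigma\ne0$ is finite-dimensional, and \eqref{wave} reduces to the linear ordinary differential equation $\partial_tV_\sigma=P_\sigma\cA V_\sigma$. Solve it on $[0,T]$ with $V_\sigma(0)=P_\sigma W_0$. By \eqref{skew}, $\|V_\sigma(t)\|=\|P_\sigma W_0\|$. Hence $W=\sum_{\sigma\neq0}V_\sigma$ converges in $C([0,T];\cH)$ and has constant norm.

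Let $\Sigma$ be a finite symmetric set of nonzero frequencies. Since there are no triads, $V_0=\cG\Psi$ and $(V_\sigma)_{\sigma\in\Sigma}$, with all other amplitudes zero, form a summable solution of \eqref{avg}. Since $\Gamma$ is a scalar on each $E_\sigma$ with $\sigma\neq0$, Lemma \ref{reg}(2) gives
$$M\le\sup_t\|V_0(t)\|_{C^1}+C\|(1+\Gamma)^{3/2}W_0\|,$$
independently of $\Sigma$. By Proposition \ref{stability} and the triangle inequality,
$$\limsup_{\ep\to0}\ \sup_{t\le T}\big\|U^\ep-\cG\Psi-e^{-tL/\ep}W\big\|^2\le Ce^{CMT}\sum_{\sigma\notin\Sigma}\|P_\sigma W_0\|^2 .$$
Letting $\Sigma$ exhaust the nonzero frequencies finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By \eqref{qgproj}, the amplitudes $V_0=\cG\Psi$ and $V_\sigma=0$ for $\sigma\ne0$ form a summable solution of \eqref{avg}. Proposition \ref{stability} gives the limit with $W=0$.
\end{proof}

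\end{document}
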